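\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}

\begin{document}

\title[Derangements in groups of bounded genus]{Cliques, Kronecker classes and Isbell's conjecture for groups of bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus of a transitive permutation group is the least genus of a branched cover of the Riemann sphere having it as monodromy group. We prove that, for all $k$ and $g$, the derangement graph of a transitive group of genus at most $g$ and sufficiently large degree contains a clique of size $k$. For the covering subgroups of Neumann and Praeger we obtain a bound that is linear in the genus, and we prove Isbell's conjecture for groups of bounded genus. As a consequence, if a rational function $\psi$ over a number field takes every value of a rational function $\varphi$ modulo almost all primes, then $\deg\psi$ is bounded in terms of $\deg\varphi$ alone.
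\end{abstract}

\subjclass[2020]{Primary 20B05; Secondary 05C69, 12F10, 14H30}
\maketitle

\section{Introduction}\label{intro}

Let $G$ be a finite transitive permutation group on a set $\Omega$ of size $n$. A \dfn{derangement} is an element of $G$ without fixed points, and the \dfn{derangement graph} of $G$ joins $x,y\in G$ when $xy^{-1}$ is a derangement. Its cocliques are the intersecting sets of Erd\H{o}s--Ko--Rado theory. By the clique-coclique bound, a clique of size $k$ forces every intersecting set to have at most $|G|/k$ elements.

Meagher, Razafimahatratra and Spiga \cite[Question~6.1]{MRS} asked whether $n$ is bounded in terms of $k$ when there is no clique of size $k$. For $k=2$ this is Jordan's theorem, and for $k=3$ it is proved in \cite{MRS}. For $k=4$, Cazzola, Gogniat and Spiga \cite{CGS} showed that $n\le 30$. Fusari, Previtali and Spiga \cite{FPS} answered the question for all $k$ when $G$ is innately transitive. The difficulty that remains lies in groups with long chains of systems of imprimitivity.

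We treat all $k$, and chains of any length, for the groups arising from curves of bounded genus. The \dfn{index} $\ind(x)$ of $x\in\Sym(\Omega)$ is $n$ minus the number of cycles of $x$. A \dfn{system of genus $g$} for $G$ is a generating tuple $(x_1,\ldots,x_r)$ with
\[
x_1\cdots x_r=1\qquad\text{and}\qquad \ind(x_1)+\cdots+\ind(x_r)=2(n+g-1).
\]
The \dfn{genus} of $G$ is the least such $g$. By Riemann's existence theorem, $G$ has a system of genus $g$ exactly when it is the monodromy group of a cover of the sphere by a curve of genus $g$. The groups of genus zero, studied systematically since Guralnick and Thompson \cite{GT}, are the monodromy groups of rational functions. They include the groups of arbitrarily long compositions.

\begin{theorem}\label{thrm:main}
There is a function $f$ such that the derangement graph of every transitive group of genus at most $g$ and degree greater than $f(k,g)$ has a clique of size $k$.
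\end{theorem}

In particular, among groups of bounded genus, intersecting sets have size $o(|G|)$ as the degree grows.

Two field extensions are \dfn{Kronecker equivalent} if the absolute Galois group of the base field has the same derangements in the two corresponding actions. The study of this relation led Neumann and Praeger to the following conjecture, see \cite[Conjecture~4.3]{Praeger} and \cite[Section~3.6]{Harper}: if $H$ is a normal subgroup of index $m$ in a finite group $A$, and $H=\bigcup_{a\in A}U^a$ for some $U\le H$, then $|H:U|$ is bounded in terms of $m$. The cases $m=2$ and $m=3$ are proved in \cite{Saxl} and \cite{CGS}. A bound depending also on the number of chief factors is given by Fusari, Harper and Spiga \cite{FHS}, who correct an argument of Praeger. Anzanello and Spiga \cite{AS} showed that the conjecture is equivalent to the question on cliques. In this setting we control the dependence on the genus.

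\begin{theorem}\label{thrm:NP}
For every $m$ there is a constant $c(m)$ with the following property. If a transitive group of degree $n$ and genus $g$ has a normal subgroup of index at most $m$ containing no derangement, then $n\le c(m)(g+1)$.

In particular, in the conjecture of Neumann and Praeger we have $|H:U|\le c(m)(g+1)$, where $g$ is the genus of the group induced by $A$ on the cosets of $U$.
\end{theorem}

Thus, in a Kronecker class of covers of the sphere, the genus grows at least linearly with the degree. In genus zero this has an arithmetic meaning.

\begin{corollary}\label{cor:values}
Let $K$ be a number field and let $\varphi,\psi\in K(X)$ be non-constant. Suppose that $\varphi(\mathbb P^1(\mathbb F_{\mathfrak p}))\subseteq\psi(\mathbb P^1(\mathbb F_{\mathfrak p}))$ for all but finitely many primes $\mathfrak p$ of $K$. Then $\deg\psi\le f(\deg\varphi+1,0)$.
\end{corollary}

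\begin{proof}
Let $A$ be the geometric Galois group of the splitting field of $\varphi(X)=t$ and $\psi(X)=t$ over $K(t)$. Take a prime $\mathfrak p$ of large norm that splits completely in the constant field of this splitting field. By the Chebotarev theorem for function fields \cite[Chapter~6]{FJ}, every element of $A$ is a Frobenius element of some unramified point of $\mathbb P^1(\mathbb F_{\mathfrak p})$. So an element of $A$ fixing a root of $\varphi(X)=t$ also fixes a root of $\psi(X)=t$. Hence a clique for $\psi$ lifts to a clique for $\varphi$, and therefore has at most $\deg\varphi$ elements. Now apply Theorem~\ref{thrm:main}.
\end{proof}

Polynomials with equal value sets modulo almost all primes have equal degrees, because inertia at infinity is generated by a full cycle, see \cite{Fried,Muller}. That argument is not available for rational functions, and its conclusion fails for them.\footnote{The regular action of $\Alt(4)$ has genus zero, and its actions of degrees $3$ and $6$ have the same derangements. Over a suitable number field this gives rational functions of degrees $3$ and $6$ with equal value sets.}

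The same method applies to Isbell's conjecture \cite{Isbell,CFK}. This predicts that, for a prime $p$ and an integer $b$ coprime to $p$, every transitive group of degree $p^ab$ with $a$ large contains a derangement of $p$-power order. Cameron, Frankl and Kantor \cite{CFK} proved it for $p=2$ and $b=3$, and Bereczky \cite{Bereczky} for odd $p$ and $b<3(p+1)/2$.

\begin{theorem}\label{thrm:isbell}
Let $p$ be a prime, let $b$ be coprime to $p$ and let $g\ge0$. If $a$ is large enough in terms of $p$, $b$ and $g$, then every transitive group of degree $p^ab$ and genus at most $g$ contains a derangement of $p$-power order.
\end{theorem}

We make no claim about these three problems without a hypothesis on the genus. Our bounds come from a compactness argument and are not effective. The classification of the finite simple groups enters only through Theorem~\ref{thrm:quoted}.

The proof runs as follows. Step~1 bounds each step in a chain of systems of imprimitivity in terms of the previous ones, along the lines of \cite{Praeger,FHS,AS}. Step~2 passes to an infinite tower of curves of genus at most one. There, the absence of derangements produces, arbitrarily near the identity, open sets on which the number of fixed points is bounded. Step~3 shows that such open sets give finite symmetry groups of the tower, and that the tower cannot have enough of these. Averaging fixed points over cosets is familiar from exceptional covers \cite{FGS} and from Jones's martingales \cite{Jones}. The symmetric towers in Step~3 resemble Pakovich's generalized Latt\`es maps \cite{Pakovich}.

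\section{Preliminaries}\label{sec:preliminaries}

\begin{notation}
Groups act on the right, and we speak of derangements and cliques also for actions that are not faithful. A derangement or a clique for the action on a system of imprimitivity is one for the original action. If $M\unlhd G$, then $\Omega/M$ is the system formed by the orbits of $M$.

For $x\in\Sym(\Delta)$, let $\mu(x)$ be the proportion of points of $\Delta$ moved by $x$. Then
\[
\mu([x,y])\le2\mu(x)\qquad\text{and}\qquad\mu(x)|\Delta|\le2\,\ind(x).
\]
A \dfn{cover} is a non-constant holomorphic map between connected compact Riemann surfaces. We pass freely between covers and extensions of function fields over $\mathbb C$. For a cover $Z\to Y$ of degree $d$ with branch cycles $y_1,\ldots,y_r$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
2g(Z)-2=d\,(2g(Y)-2)+\sum_i\ind(y_i).
\end{equation}
\end{notation}

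\begin{lemma}\label{l:average}
Let a finite group act on $\Delta$, let $N$ be a subgroup and let $x$ normalize $N$. The mean number of fixed points of the elements of $xN$ is the number of $N$-orbits fixed by $x$.
\end{lemma}

\begin{proof}
A point $\delta$ is fixed by no element of $xN$ if $x$ moves the orbit $\delta^N$. Otherwise it is fixed by a proportion $1/|\delta^N|$ of them.
\end{proof}

We quote four results.

\begin{theorem}\label{thrm:quoted}
\leavevmode
\begin{enumerate}
\item\label{q:saxl} \textup{(Saxl \cite[Proposition~2]{Saxl})} A non-abelian finite simple group $T$ is not the union of the $\Aut(T)$-conjugates of a proper subgroup.
\item\label{q:FM} \textup{(Frohardt and Magaard \cite{FM})} For each $g$, only finitely many non-abelian simple groups other than alternating groups occur as composition factors of groups of genus at most $g$.
\item\label{q:LS} \textup{(Liebeck and Saxl \cite[Theorem~2]{LS})} If a non-abelian simple primitive group has an element $x\ne1$ with $\mu(x)<1/3$, then it is an alternating group.
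\item\label{q:LP} \textup{(\L{}uczak and Pyber \cite{LP})} The proportion of elements of $\Sym(a)$ lying in a transitive subgroup not containing $\Alt(a)$ tends to $0$ as $a\to\infty$. The proportion fixing some subset of size $j\le a/2$ tends to $0$ as $j\to\infty$, uniformly in $a$.
\end{enumerate}
\end{theorem}

The next lemma is used to turn a bound on fixed points into a bound on the number of branch points.

\begin{lemma}\label{l:support}
For every $m$ there is $\varepsilon(m)>0$ with the following property. Let $G\le\Sym(\Delta)$ be finite, with a transitive characteristically simple normal subgroup $S$. Suppose that, for some $u\in G$, every element of $uS$ fixes at most $m$ points. Then $\mu(x)\ge\varepsilon(m)$ for every $x\in G\setminus\{1\}$.
\end{lemma}

\begin{proof}
If $S$ is abelian, then it is regular. The fixed points of $x\ne1$, if any, correspond to a coset of a proper subgroup of $S$, so $\mu(x)\ge1/2$.

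Let $S$ be a direct product of non-abelian simple groups. Suppose $x\ne1$ and $\mu(x)<\varepsilon$, where $\varepsilon$ is small in terms of $m$. Since $x$ has a fixed point, it does not centralize the transitive group $S$. Taking a commutator with an element of $S$, and then with an element of a suitable simple factor $T_1$, we find $z\in T_1\setminus\{1\}$ with $\mu(z)<4\varepsilon$.

The orbits of $T_1$ are non-trivial and pairwise isomorphic. So $z$ moves a proportion less than $4\varepsilon$ of the points in some primitive action of $T_1$. This gives $|T_1|>1/(4\varepsilon)$, and Theorem~\ref{thrm:quoted}\eqref{q:LS} gives $T_1\cong\Alt(a)$. We may therefore assume $a\ge8$. The commutator of $z$ with a suitable $3$-cycle is non-trivial and moves at most six letters. Its commutator with a $3$-cycle moving exactly one of those letters is a $3$-cycle. Hence every $3$-cycle $c\in T_1$ has $\mu(c)<16\varepsilon$.

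Changing $u$ within $uS$, we may assume that $u$ fixes a point $\delta_0$. Let $T_1,\ldots,T_q$ be the conjugates of $T_1$ under $\langle u\rangle$, write $T_i=\Alt(\Lambda_i)$, and let $S'=T_1\times\cdots\times T_q$. Since $\Aut(\Alt(a))=\Sym(a)$, the group $\langle u\rangle S'$ acts on the disjoint union $\Lambda$ of the $\Lambda_i$, compatibly with its action on $S'$ by conjugation.

Let $\delta\in\Delta$. As $S$ is transitive, double counting shows that a proportion greater than $1-16\varepsilon$ of the $3$-cycles of $T_i$ fix $\delta$. These $3$-cycles generate the direct product of the alternating groups on their orbits in $\Lambda_i$. The probability that a random $3$-cycle lies within one orbit is at most the largest orbit size divided by $a$. So there is a unique orbit with more than $(1-16\varepsilon)a$ letters. Let $J_i(\delta)$ be its complement in $\Lambda_i$, and put $J(\delta)=\bigcup_iJ_i(\delta)$. Then:
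\begin{itemize}
\item $0<|J_i(\delta)|<16\varepsilon a$, the first inequality holding because $T_i$ moves $\delta$;
\item every element of $S'$ fixing $J(\delta)$ pointwise fixes $\delta$;
\item the map $\delta\mapsto J(\delta)$ is $\langle u\rangle S'$-equivariant.
\end{itemize}

Put $J=J(\delta_0)$, so that $J^u=J$. We may assume $16\varepsilon(m+1)\le1/2$. Then there are injections $\theta_0,\ldots,\theta_m:J\to\Lambda$ with pairwise disjoint images and with $\theta_r(J\cap\Lambda_i)\subseteq\Lambda_i$. Together they use at most $a-2$ letters of each $\Lambda_i$. Since $\Alt(a)$ is $(a-2)$-transitive, there are $y\in uS'$ and $w_0,\ldots,w_m\in S'$ such that
\[
\theta_r(\lambda)^y=\theta_r(\lambda^u)\quad\text{and}\quad\lambda^{w_r}=\theta_r(\lambda)\qquad(\lambda\in J,\ 0\le r\le m).
\]
The element $w_ryw_r^{-1}u^{-1}$ lies in $S'$ and fixes $J$ pointwise, so it fixes $\delta_0$. Therefore $y$ fixes $\delta_0^{w_r}$. These $m+1$ points are distinct, because $J(\delta_0^{w_r})=\theta_r(J)$. This contradicts the hypothesis on $uS$.
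\end{proof}

\section{Step 1}\label{sec:step1}

We prove the three theorems together. In this section we show that the groups involved have systems of imprimitivity whose sizes grow in a controlled way.

\begin{notation}\label{notation:classes}
A finite group is \dfn{$C$-restricted} if each of its non-abelian composition factors is alternating or has order at most $C$. From now on, $\mathcal C$ is one of the following classes of transitive groups, with its parameters fixed.
\begin{itemize}
\item $\mathcal C_1(m)$: the groups with a normal subgroup of index at most $m$ containing no derangement.
\item $\mathcal C_2(k,C)$: the $C$-restricted groups with no clique of size $k$.
\item $\mathcal C_3(p,b,C)$: the $C$-restricted groups with no derangement of $p$-power order, whose degree has $p'$-part at most $b$.
\end{itemize}
If $G\in\mathcal C$, then the group induced by $G$ on any system of imprimitivity is also in $\mathcal C$. A group in $\mathcal C_1(m)$ has no clique of size $m+1$, since the elements of a clique lie in distinct cosets of the normal subgroup.
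\end{notation}

\begin{lemma}\label{l:minnormal}
Let a finite group $G$ act transitively, and let $S$ be a minimal normal subgroup of $G$ having $s$ orbits, each of size $d$.
\begin{enumerate}
\item\label{mn1} If $d$ is large in terms of $s$, then $S$ contains a derangement.
\item\label{mn2} If $S$ is $C$-restricted and $d$ is large in terms of $s,k,C$, then $S$ contains a clique of size $k$.
\item\label{mn3} If $S$ is $C$-restricted, the $p'$-part of $d$ is at most $b$, and $d$ is large in terms of $s,p,b,C$, then $S$ contains a derangement of $p$-power order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer in $S$ of a point. The point stabilizers in $S$ are $G$-conjugates of $H$, and they form at most $s$ classes under $S$. We use the following observation, proved by a greedy choice. If $B=B^{-1}$ is a subset of a finite group $Y$ with $1\in B$ and $|B|<|Y|/k$, then there are $y_1,\ldots,y_k\in Y$ with $y_iy_j^{-1}\notin B$ for all $i\ne j$.

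If $S$ is abelian, then the proportion of its elements having a fixed point is at most $s/d$. In part~\eqref{mn3}, $S$ is a $p$-group once $d>b$. All three parts follow. So let $S=T_1\times\cdots\times T_\ell$, with each $T_i$ identified with a non-abelian simple group $T$. We distinguish two cases according to a threshold $C'$, chosen large enough in terms of the parameters for Case~2 to work.

\smallskip
\noindent\textit{Case 1: $|T|\le C'$.}
Let $H_i$ be the projection of $H$ to $T_i$, and let $I=\{i\mid H_i\ne T_i\}$. The projection of $H$ to $\prod_{i\notin I}T_i$ is a subdirect product, hence a direct product of diagonal subgroups. Let $|T|^c$ be its index. Then $d\le|T|^{|I|+c}$, so $|I|+c\to\infty$ as $d\to\infty$.

Suppose that an element of $S$ is conjugate into $H$. For $i\in I$, its $i$th coordinate lies in a conjugate of $H_i$, which by Jordan's theorem excludes at least one element of $T_i$. In each diagonal, the conjugacy class of the first coordinate determines the classes of the others. So the proportion of elements of $S$ having a fixed point is at most $s(1-1/|T|)^{|I|+c}$. This proves \eqref{mn1} and \eqref{mn2}.

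For \eqref{mn3}, note that $|T|^c\prod_{i\in I}|T_i:H_i|$ divides $d$. So $|T_i:H_i|$ is a power of $p$ for at least $|I|+c-\log_2b$ indices $i\in I$. Let $P$ be a Sylow $p$-subgroup of $S$. For each such $i$, the group $P\cap T_i$ is transitive on the cosets of $H_i$, so it has an element lying in no conjugate of $H_i$. The same holds for each $G$-conjugate of $H$. Hence the proportion of elements of $P$ having a fixed point is at most $s(1-1/|T|)^{|I|+c-\log_2b}$, which is less than $1$ for large $d$.

\smallskip
\noindent\textit{Case 2: $|T|>C'$.}
By Landau's theorem we may assume that $T$ has more than $s$ conjugacy classes. In parts~\eqref{mn2} and~\eqref{mn3} we may assume that $T=\Alt(a)$ with $a$ large. Let $H^*$ be a maximal subgroup of $S$ containing $H$. Either $H^*$ is defined by an equation $t_j=t_i^\phi$, with $i\ne j$ and $\phi\in\Aut(T)$, or it is defined by a condition $t_i\in M$, with $M$ maximal in $T$.

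Suppose that $H^*$ is of the first kind. An element having a fixed point satisfies one of at most $s$ conditions of the form ``$t_j$ is conjugate to $t_i^\phi$''. Choosing the coordinates one at a time, we can violate all of them, which gives \eqref{mn1}. Centralizers in $\Alt(a)$ have order at least $(a-1)/2$, so each condition holds with probability at most $2/(a-1)$, which gives \eqref{mn2}. In \eqref{mn3} this kind does not occur, because $|T|$ would divide $d$.

Suppose that $H^*$ is of the second kind. Let $B$ be the union of the $\Aut(T)$-conjugates of $M$. For $t\in T\setminus B$, the element $(t,\ldots,t)$ is a derangement. So \eqref{mn1} follows from Theorem~\ref{thrm:quoted}\eqref{q:saxl}.

For \eqref{mn2}, Theorem~\ref{thrm:quoted}\eqref{q:LP} gives $|B|<|T|/k$, and we are done, unless $M$ is the stabilizer of a subset whose size $j$ is bounded in terms of $k$. In that case take $t\in T$ with all cycles of length at least $a/2$. For $0<i<k$, the cycles of $t^i$ have length at least $a/(2k)>j$, so $t^i\notin B$. The first $k$ powers of $(t,\ldots,t)$ then form a clique.

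For \eqref{mn3}, take a prime $r$ with $a/2<r\le a-3$. As $r>\max(p,b)$ and $|T:M|$ divides $d$, the group $M$ contains an $r$-cycle. A transitive group containing such a cycle is primitive, and contains $\Alt(a)$ by another theorem of Jordan. So $M$ is the stabilizer of a subset of size $j\le a/2$. The $p$-part of $\binom aj$ is at most $a$, so $\binom aj\le ab$. For large $a$ this forces $j=1$, and then $p^2$ divides $a$. A product of $a/p$ disjoint $p$-cycles now lies in $T\setminus B$.
\end{proof}

\begin{lemma}\label{l:step1}
There are integers $B_0,B_1,\ldots$, depending only on $\mathcal C$, with the following property. Every $G\in\mathcal C$ has systems of imprimitivity $\Sigma_0,\Sigma_1,\ldots,\Sigma_h$, each a proper refinement of the previous one, such that $|\Sigma_0|=1$, the blocks of $\Sigma_h$ are the points, and $|\Sigma_j|\le B_j$ for all $j$.
\end{lemma}

\begin{proof}
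Take a chief series $G=M_0>M_1>\cdots>1$. If $\mathcal C=\mathcal C_1(m)$, let it pass through the given normal subgroup $N$, and note that $|\Omega/M_i|\le m$ whenever $M_i\ge N$. To each remaining chief factor apply Lemma~\ref{l:minnormal}, with $G/M_{i+1}$ acting on $\Omega/M_{i+1}$ and $S=M_i/M_{i+1}$. Derangements, cliques and derangements of $p$-power order all lift to $M_i$. So $|\Omega/M_{i+1}|$ is bounded in terms of $|\Omega/M_i|$ and $\mathcal C$. The distinct systems among the $\Omega/M_i$ are as required.
\end{proof}

\section{Step 2}\label{sec:step2}

We shall prove that the ratio $n/(g+1)$ is bounded on $\mathcal C$, where $n$ is the degree and $g$ the genus. In this section we suppose that it is unbounded, and we construct a limit.

\begin{lemma}\label{l:tower}
There is an infinite sequence of covers $\cdots\to Z_2\to Z_1\to Z_0=\mathbb P^1$, each of degree at least $2$, such that every $Z_j$ has genus at most $1$ and the monodromy group of every $Z_j\to Z_0$ lies in $\mathcal C$.
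\end{lemma}

\begin{proof}
Call a finite sequence $Z_j\to\cdots\to Z_0=\mathbb P^1$ \emph{admissible} if it has the stated properties and $Z_i\to Z_0$ has degree at most $B_i$ for each $i$.

Admissible sequences of every length $j$ exist. Indeed, take $G\in\mathcal C$ with $n>(g+1)\max(B_0,\ldots,B_j)$, and realize it by a cover $Z\to\mathbb P^1$ of genus $g$. The systems $\Sigma_0,\ldots,\Sigma_j$ of Lemma~\ref{l:step1} give intermediate covers $Z_0,\ldots,Z_j$. If $g(Z_j)\ge2$, then \eqref{eq:RH} gives $g-1\ge n/B_j$, a contradiction.

Call two sequences \emph{equivalent} if they are related by orientation-preserving homeomorphisms commuting with the maps. By \eqref{eq:RH}, the composite map in an admissible sequence of length $j$ has at most $2B_j$ branch points. A sequence is determined up to equivalence by its branch cycles and a chain of systems of imprimitivity. So there are finitely many classes of each length. By K\"onig's lemma there are classes $\tau_1,\tau_2,\ldots$ such that $\tau_j$ is the truncation of $\tau_{j+1}$.

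Suppose we have chosen a sequence $(Z_i)_{i\le j}$ in $\tau_j$, and let $(Z_i')_{i\le j+1}$ lie in $\tau_{j+1}$. Compose $Z_{j+1}'\to Z_j'$ with the homeomorphism $Z_j'\to Z_j$ given by the equivalence, and pull back the complex structure of $Z_j$. This extends $(Z_i)_{i\le j}$ to a sequence in $\tau_{j+1}$. The lemma follows by induction.
\end{proof}

\begin{notation}\label{notation:tower}
Let $F=\mathbb C(Z_0)$, let $L=\bigcup_j\mathbb C(Z_j)$, and let $\hat L$ be the Galois closure of $L/F$. Put
\[
A=\Gal(\hat L/F),\qquad U=\Gal(\hat L/L).
\]
The profinite group $A$ acts on the infinite set $X$ of cosets of $U$. This set is the inverse limit of the generic fibres $X_j$ of $Z_j\to Z_0$, and $A$ induces the monodromy group on each $X_j$. By compactness, an element of $A$ has a fixed point on $X$ if and only if it has one on every $X_j$.

For an open normal subgroup $M$ of $A$ and $w\in A$, let $\fix_M(w)$ be the number of fixed points of $w$ on the finite set $X/M$. We call $u\in U$ \dfn{steady} if there are an open normal subgroup $N$ of $A$ and an integer $m$ such that
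\begin{equation}\label{eq:steady}
\fix_M(w)\le m\quad\text{for all }w\in uN\text{ and all open }M\unlhd A\text{ with }M\le N.
\end{equation}
\end{notation}

\begin{lemma}\label{l:step2}
Every open normal subgroup $N_0$ of $A$ contains a steady element.
\end{lemma}

\begin{proof}
We are free to replace $N_0$ by a smaller open normal subgroup.

Suppose first that $\mathcal C$ is $\mathcal C_1(m)$ or $\mathcal C_2(k,C)$, so that the cliques on the sets $X_j$ have bounded size. Assume that every open normal subgroup contains a derangement of $X$. Choose derangements $y_1,y_2,\ldots$ in turn, so that $y_i$ is a derangement on some $X_{j_i}$ and all later terms act trivially on $X_{j_i}$. Then $y_1,\ldots,y_r$ form a clique on $X_j$ for large $j$, for every $r$. This is impossible. So we may assume that every element of $N_0$ has a fixed point on $X$.

Among all pairs $(u,N)$, with $u\in N_0$ and $N\le N_0$ open and normal in $A$, choose one minimizing $\fix_N(u)$, and call the minimum $m_0$. Since $u$ has a fixed point, after conjugation we have $u\in U$. Let $M\le N$ be open and normal in $A$. On the coset $uN$, the function $\fix_M$ is at least $m_0$ by minimality, and has mean $m_0$ by Lemma~\ref{l:average}. So it is constant, and $u$ is steady.

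Now let $\mathcal C=\mathcal C_3(p,b,C)$. Every $p$-element of $A$, in the profinite sense, has a fixed point on $X$. The $p'$-part of $|X/M|$ is at most $b$ for every open normal $M$, and we may assume that it is largest for $M=N_0$. Then, for $M\le N\le N_0$, the orbits of $N$ on $X/M$ have $p$-power size.

Choose $(u,N)$ and $m_0$ as before, but allowing only $p$-elements $u$. Again we may assume $u\in U$. Let $P$ be a Sylow pro-$p$ subgroup of $\langle u\rangle N$ containing $u$. Then $P\cap N$ is a Sylow subgroup of $N$, so it has the same orbits as $N$ on $X/M$. The argument above shows that $\fix_M=m_0$ on $u(P\cap N)=P\cap uN$. By Sylow's theorem in $\langle u\rangle N$, every $p$-element of $uN$ is conjugate to an element of this set. Finally, if $w\in uN$, then the $p$-part of $w$ also lies in $uN$, and it fixes every point fixed by $w$. So $\fix_M(w)\le m_0$.
\end{proof}

\section{Step 3}\label{sec:step3}

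We keep Notation~\ref{notation:tower}. The next result uses only that $L$ is an infinite extension of $F$ and a union of function fields of genus at most one.

\begin{proposition}\label{prop:step3}
Some open normal subgroup of $A$ contains no steady element.
\end{proposition}

\begin{proof}
Suppose that every open normal subgroup contains a steady element. We divide the argument into five parts.

\smallskip
\noindent\textit{(a) $L$ is not contained in an abelian extension of a finite extension of $F$.}

Suppose that $LF'/F'$ is abelian, with $F'/F$ finite. Enlarging $F'$, we may assume that $F'/F$ is Galois. Then $\hat LF'/F'$ is abelian, so $A$ has an abelian open normal subgroup $N_0$. An element $u\in U\cap N_0$ fixes every point of the infinite orbit of $N_0$ on $X$ that contains $U$. So $\fix_M(u)$ is unbounded as $M$ shrinks, and $N_0$ contains no steady element. This is a contradiction.

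\smallskip
Choose open normal subgroups $A=M_0>M_1>\cdots$ with trivial intersection, such that each $M_i/M_{i+1}$ is a chief factor of $A$. Let $A=R_0>R_1>\cdots$ be the distinct subgroups of the form $UM_i$, and let $K_j$ be the fixed field of $R_j$. The fields $K_j$ have genus at most one, and their union is $L$. Let $\Delta_j$ be the set of cosets of $R_{j+1}$ in $R_j$, and let $G_j$ be the group induced on it by $R_j$. Thus $G_j$ is the monodromy group of $K_{j+1}/K_j$.

\smallskip
\noindent\textit{(b) There is $\varepsilon>0$ such that, for all large $j$, every $x\in G_j\setminus\{1\}$ has $\mu(x)\ge\varepsilon$, and $K_{j+1}/K_j$ has at most $4/\varepsilon$ branch points.}

Fix one steady element $u$, with $N$ and $m$ as in \eqref{eq:steady}, and put $\varepsilon=\varepsilon(m)$. Write $R_j=UM_i$ and $R_{j+1}=UM_{i+1}$. For large $j$ we have $M_i\le N$. The image $S$ of $M_i$ in $G_j$ is transitive and normal. It is characteristically simple, being a quotient of $M_i/M_{i+1}$. As $\Delta_j$ is a subset of $X/M_{i+1}$, each element of $uM_i$ fixes at most $m$ of its points. So Lemma~\ref{l:support} gives the first assertion. Every non-trivial branch cycle therefore has index at least $\varepsilon|\Delta_j|/2$, while by \eqref{eq:RH} the indices add up to at most $2|\Delta_j|$. This gives the second assertion.

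\smallskip
Let $E/L$ be a finite Galois extension with $E\subseteq\hat L$. For large $j$ it descends to Galois extensions $E_j/K_j$ with the same group, where $E_{j+1}=E_jK_{j+1}$ and $E=\bigcup_jE_j$. Any two such descents agree for large $j$. We call $E$ \dfn{small} if every $E_j$ has genus at most one.

\smallskip
\noindent\textit{(c) If the number of branch points of $E_j/K_j$ is bounded along an infinite set of indices $j$, then $E$ is small. A compositum of two small extensions is small. If $E$ is small, then every $E_j$ has genus zero.}

By \eqref{eq:RH}, if some $E_j$ has genus at least two, then $g(E_j)\to\infty$. This is incompatible with a bounded number of branch points, because $[E_j:K_j]$ is constant and $g(K_j)\le1$. This proves the first assertion.

If $E$ is small, then \eqref{eq:RH} shows that $E_j/K_j$ has at most four branch points. A compositum of two small extensions therefore has at most eight at each level, and so is small.

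Finally, suppose that $E$ is small and $E_j$ has genus one. Then $E_i/E_j$ is unramified for all $i>j$. Unramified covers of a curve of genus one are abelian, and this contradicts (a).

\smallskip
\noindent\textit{(d) Every steady element acts non-trivially on some small extension.}

Let $u$ be steady, with $N$ and $m$ as in \eqref{eq:steady}, and choose $h$ with $2^h>m$. Let $Q_j$ be the core of $R_{j+h}$ in $R_j$. Its fixed field is the Galois closure of $K_{j+h}/K_j$.

Let $j$ be large. Then $R_j\le UN$, and $R_{j+h}=UM_i$ for some $M_i\le N$. An element of $Q_j$ fixes all cosets of $R_{j+h}$ in $R_j$, and these are at least $2^h$ points of $X/M_i$. So $Q_j\cap uN=\emptyset$, that is, $u\notin Q_jN$.

The group $Q_jN$ is normal in $R_jN=UN$ and contains $N$. There are only finitely many such groups, so one of them, say $W$, occurs for infinitely many $j$. Let $D$ be the fixed field of $W$, and put $E=LD$. Then $E/L$ is finite and Galois, with $E_j=K_jD$, and $u$ acts non-trivially on $E$.

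Whenever $Q_jN=W$, the field $E_j$ is fixed by $Q_j$, so it lies in the Galois closure of $K_{j+h}/K_j$. By (b), the extension $E_j/K_j$ then has at most $4h/\varepsilon$ branch points. So $E$ is small by (c).

\smallskip
\noindent\textit{(e) The contradiction.}

Given a small extension $E$, choose an open normal subgroup $N_0$ of $A$ that fixes $E$ pointwise. It contains a steady element, which by (d) moves some small extension $E'$. Then $EE'$ is small and properly contains $E$. Starting from $E=L$, we obtain a small $E$ with $[E:L]>\max(60,8/\varepsilon)$.

By (c), $\Gal(E/L)$ acts faithfully on a curve of genus zero. A finite subgroup of $\mathrm{PGL}_2(\mathbb C)$ of order greater than $60$ is cyclic or dihedral. So $\Gal(E/L)$ has a cyclic subgroup of order $e>4/\varepsilon$. For large $j$, let $K_j'$ be its fixed field in $E_j$. The extension $E_j/K_j'$ is cyclic of degree $e$, between fields of genus zero. So it has exactly two branch points $P_j$ and $P_j'$, and both are totally ramified.

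The extension $K_{j+1}'/K_j'$ arises from $K_{j+1}/K_j$ by base change. It has degree $d=|\Delta_j|$, and its monodromy group is a subgroup of $G_j$. Also $E_{j+1}=E_jK_{j+1}'$. By Abhyankar's lemma, $P_{j+1}$ and $P_{j+1}'$ are exactly the points above $P_j$ or $P_j'$ whose ramification index in $K_{j+1}'/K_j'$ is not divisible by $e$. So there are $2+\nu$ points above $\{P_j,P_j'\}$, for some $\nu$ with $0\le\nu\le2d/e$.

The branch cycles of $K_{j+1}'/K_j'$ at $P_j$ and $P_j'$ therefore have total index $2d-2-\nu$. By \eqref{eq:RH}, the remaining ones have total index $\nu$. If $\nu>0$, one of them is an element $x\ne1$ of $G_j$ with
\[
\mu(x)\le\frac{2\nu}{d}\le\frac4e<\varepsilon,
\]
contrary to (b). So $\nu=0$ for all large $j$. Thus $K_{j+1}'/K_j'$ is unramified outside $\{P_j,P_j'\}$, and the points above this set are $P_{j+1}$ and $P_{j+1}'$.

Fix a large $j$. By induction, every $K_i'/K_j'$ with $i>j$ is unramified outside two points of a curve of genus zero, and so is cyclic. Hence $L\subseteq\bigcup_iK_i'$ lies in an abelian extension of $K_j'$. This contradicts (a).
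\end{proof}

\begin{remark}
Steady elements do exist. In the tower of iterates of a Chebyshev polynomial of odd prime degree, $A$ is an infinite profinite dihedral group, and each reflection has exactly one fixed point at every level. So one cannot take the open subgroup in Proposition~\ref{prop:step3} to be $A$ itself.
\end{remark}

\section{Final step}

\begin{theorem}\label{thrm:linear}
For each class $\mathcal C$ in Notation~\ref{notation:classes} there is a constant $c(\mathcal C)$ such that every group in $\mathcal C$ of degree $n$ and genus $g$ satisfies $n\le c(\mathcal C)(g+1)$.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{l:tower} gives a tower, for which Lemma~\ref{l:step2} and Proposition~\ref{prop:step3} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thrm:main}$, $\ref{thrm:NP}$ and $\ref{thrm:isbell}$]
The first assertion of Theorem~\ref{thrm:NP} is Theorem~\ref{thrm:linear} for $\mathcal C_1(m)$. For the second, the equality $H=\bigcup_{a\in A}U^a$ says that $H$ contains no derangement on the cosets of $U$ in $A$. Hence $|H:U|\le|A:U|\le c(m)(g+1)$.

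Now fix $g$. By Theorem~\ref{thrm:quoted}\eqref{q:FM}, there is $C$ such that all groups of genus at most $g$ are $C$-restricted. Such a group with no clique of size $k$ lies in $\mathcal C_2(k,C)$. Such a group of degree $p^ab$ with no derangement of $p$-power order lies in $\mathcal C_3(p,b,C)$. In both cases Theorem~\ref{thrm:linear} bounds its degree, which proves Theorems~\ref{thrm:main} and~\ref{thrm:isbell}.
\end{proof}

For soluble groups no restriction on composition factors is needed. So for them Theorem~\ref{thrm:linear} gives Theorems~\ref{thrm:main} and~\ref{thrm:isbell} with bounds on the degree that are linear in $g$.

\end{document}
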